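\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\hbox{\rule[-2pt]{3pt}{6pt}}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bo}{\boldsymbol 0}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{dfe}{Definition}[section]
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\newtheorem{cor}[dfe]{Corollary}
\numberwithin{equation}{section}

\title{Tight designs on any number of concentric spheres in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for each sufficiently large odd $t$, tight Euclidean $t$-designs exist in only finitely many dimensions, whatever the number of supporting spheres. It follows that in all sufficiently high dimensions no spherically symmetric integral has a cubature formula of degree $t$ attaining M\"oller's bound. For large even $t$ we prove the same finiteness for designs on at most $\sqrt n$ spheres in $\R^n$, and hence for designs with constant weight.
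\end{abstract}

\section{Introduction}

Euclidean $t$-designs, introduced by Neumaier and Seidel \cite{NS}, are weighted finite sets in $\R^n$ which average polynomials of degree at most $t$ correctly over a union of $p$ concentric spheres. Their size obeys a Fisher type bound, and a design meeting it is called tight. For $p=1$ and $n\geq3$, Bannai and Damerell \cite{BD} proved that tight designs can exist only for $t\leq5$ and $t=7,11$. Delsarte and Seidel \cite{DS} expected tight designs on several spheres to be equally rare. Examples of small strength were found later (see \cite{BB4,BBHS}), but none with $n\geq3$ and $t\geq12$ is known.

The same question arises in numerical analysis. Let $\rho$ be a rotation invariant positive measure on $\R^n$ with support $\Omega$ and finite moments. A cubature formula of degree $t$ for $\rho$ is a finite set $X$ with positive weights $w$ such that
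$$\int f\,d\rho=\sum_{\x\in X}w(\x)f(\x)$$
whenever $\deg f\leq t$. Let $\cP_e^*(\Omega)$ be the space of functions on $\Omega$ given by polynomials whose terms have degrees $e,e-2,e-4,\ldots$. For $t=2e+1$, M\"oller \cite{M1,M2} proved that $|X|\geq2\dim\cP_e^*(\Omega)$, except that one point may be saved when $e$ is even and $\bo\in X$. Formulas attaining this bound are called minimal.

In the plane there are minimal formulas of arbitrarily large degree for suitable $\rho$. For $n\geq3$ and $t=4k+1$ it is generally believed that they do not exist, apart from a few exceptions \cite{HNSV}. Hirao and Sawa \cite{HS} reduced degree $5$ to a problem on tight spherical designs. Bannai and Bannai \cite{BB9} excluded degree $9$ for every $\rho$, by classifying tight $9$-designs on two spheres. Hirao, Nozaki, Sawa and Vatchev \cite{HNSV} excluded degrees $13$ and $21$ for one particular measure. For two spheres and each odd $t\geq13$, the dimension of a tight design is bounded \cite{BB14}. A recent result of this type for almost tight designs on one sphere is in \cite{GN}. These results concern a small degree, a particular measure, or at most two spheres. The general case is harder because the radii and weights are unknown real parameters, and because no single sphere need contain many points.

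We follow the three steps of \cite{BB9}. Tightness makes the inner products zeros of an explicit polynomial. The ratios of Larman, Rogers and Seidel \cite{LRS,N} formed from these zeros must be integers. Their behaviour for large $n$ shows that they cannot be. Two changes make this work in general. We prove an approximate form of the integrality theorem, in which the points need not share a sphere. We also replace the estimate which traps one ratio between consecutive integers by Schmidt's subspace theorem, which tolerates the unknown parameters. The use of that theorem with functions vanishing to high order is borrowed from Corvaja and Zannier \cite{CZ}.

Our main result reads as follows.

\begin{theo}\label{main}
There is an absolute constant $t_0$ such that, for every $t\geq t_0$, the following hold for all $n$ larger than some $n_0(t)$.
\begin{enumerate}
\item If $t$ is odd, then there is no tight Euclidean $t$-design in $\R^n$, on any number of concentric spheres.
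\item If $t$ is even, then there is no tight Euclidean $t$-design in $\R^n$ on at most $\sqrt n$ concentric spheres.
\end{enumerate}
\end{theo}

\begin{cor}\label{cub}
If $t\geq t_0$ is odd and $n>n_0(t)$, then no rotation invariant measure on $\R^n$ has a minimal cubature formula of degree $t$.
\end{cor}

\begin{cor}\label{const}
For each $t\geq t_0$, tight Euclidean $t$-designs with constant weight exist in only finitely many dimensions.
\end{cor}

The theorem is asymptotic. The constant $t_0$ is computable but very large, and $n_0(t)$ is ineffective. So the belief mentioned above is confirmed for each large degree up to finitely many dimensions, and not in full. We also do not know how to remove the restriction on the number of spheres in (2).

\section{Definitions and basic facts on tight designs}

Throughout the paper
$$e=[t/2],\qquad k=[e/2],\qquad \varepsilon=e-2k.$$
Implied constants never depend on $n$ or on the design. We write $\hat\x=\x/\|\x\|$, and $\langle a\rangle$ for the distance from $a\in\R$ to $\Z$. Let $\Hom_l$ be the space of homogeneous polynomials of degree $l$ on $\R^n$. Put $\cP_e=\bigoplus_{l\leq e}\Hom_l$ and $\cP_e^*=\Hom_e\oplus\Hom_{e-2}\oplus\cdots$. Their restrictions to a set $Z$ are written $\Hom_l(Z)$, $\cP_e(Z)$ and $\cP_e^*(Z)$.

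Let $(X,w)$ be a finite set in $\R^n$ with positive weights. Let $S_1,\ldots,S_p$ be the spheres centered at the origin which meet $X$, radius $0$ being allowed, and let $S$ be their union. Let $\sigma_i$ be the uniform probability measure on $S_i$.

\begin{dfe}[\cite{NS}]
$(X,w)$ is a Euclidean $t$-design if
$$\sum_{\x\in X}w(\x)f(\x)=\sum_{i=1}^pw(X\cap S_i)\int f\,d\sigma_i\qquad\mbox{for all }f\in\cP_t.$$
\end{dfe}

\begin{dfe}[\cite{DS,BBHS}]
A Euclidean $t$-design is tight if
$$|X|=\left\{\begin{array}{ll}
\dim\cP_e(S)&\mbox{for $t$ even,}\\
2\dim\cP_e^*(S)-1&\mbox{for $t$ odd, $e$ even and $\bo\in X$,}\\
2\dim\cP_e^*(S)&\mbox{otherwise.}
\end{array}\right.$$
\end{dfe}

In a $t$-design, a polynomial $f\in\cP_e$ vanishes on $X$ only if it vanishes on $S$, as one sees by summing $f^2$. A cubature formula of degree $t$ for a rotation invariant measure is a Euclidean $t$-design, since it gives the same value to $f$ and to the average of $f$ over all rotations. Summing $f^2$ again shows that $\dim\cP_e^*(\Omega)=\dim\cP_e^*(X)=\dim\cP_e^*(S)$. Hence a minimal formula is a tight design, and Corollary \ref{cub} follows from Theorem \ref{main}.

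Let $R_l$ be the Gegenbauer polynomial $C_l^{(n/2)}$. Then $R_l(\hat\x\cdot\hat\y)$ is the reproducing kernel of $\Hom_l(S^{n-1})$ for the uniform probability measure, and $R_l(1)=\binom{n+l-1}{l}$. The explicit formula for $C_l^{(n/2)}$ gives
\begin{equation}\label{RH}
R_l\Big(\frac{\xi}{\sqrt n}\Big)=\frac{n^{l/2}}{l!}H_l\Big(\xi;\frac1n\Big),
\end{equation}
where
$$H_l(\xi;\nu)=\sum_{j=0}^{[l/2]}\frac{(-1)^j\,l!}{2^j\,j!\,(l-2j)!}\prod_{i=0}^{l-j-1}(1+2i\nu)\;\xi^{l-2j}.$$
In particular $H_l(\xi;0)$ is the monic Hermite polynomial $He_l(\xi)$.

The next proposition is a form of the reproducing kernel identity used in \cite{BB9,HNSV}. The argument with linear forms goes back to M\"oller, and the inversion of the radius also appears in \cite{HNSV}.

\begin{pro}\label{kernel}
Let $(X,w)$ be a tight $t$-design with $t\geq2$. There are a subset $Y\subset X\setminus\{\bo\}$ with $|Y|=\lceil R_e(1)/2\rceil$, and functions $\pi_1,\ldots,\pi_e$ on $Y$ depending only on the norm, such that the following hold.
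\begin{enumerate}
\item $|\pi_j|\leq\sqrt{2e}$. If $t$ is odd, then $\pi_j=0$ for all odd $j$.
\item For distinct $\x,\y\in Y$,
$$R_e(\hat\x\cdot\hat\y)+\sum_{j=1}^e\pi_j(\x)\pi_j(\y)R_{e-j}(\hat\x\cdot\hat\y)=0.$$
\end{enumerate}
\end{pro}

\pf The set $X'=X\setminus\{\bo\}$ is again a $t$-design. Put $V=\cP_e(X')$ if $t$ is even, and $V=\cP_e^*(X')$ if $t$ is odd. We use the inner product defined by $w$, and first show that the reproducing kernel of $V$ vanishes at every linearly independent pair of points.

If $t$ is even, tightness says that $V$ contains all functions on $X'$, so the kernel is diagonal. Let $t$ be odd. For any linear form $\ell$ we have $\ell V\perp V$, since odd polynomials of degree at most $t$ sum to zero. Choose $\ell$ without zeros on $X'$. Then $|X'|\geq2\dim V$. Now $\dim V=\dim\cP_e^*(S)$, except that it may be smaller by one when $e$ is even and $\bo\in X$. So tightness gives $|X'|=2\dim V$, that is, $V^\perp=\ell V$. Hence $(\ell'/\ell)V\subset V$ for every linear form $\ell'$. The functions $\ell'/\ell$ generate the algebra of functions on $X'$ which are constant on lines through the origin. Thus $V$ is the orthogonal sum of its parts supported on single lines, and the claim follows.

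Next we compute the kernel. Scale $w$ so that $\tilde w(\x)=w(\x)\|\x\|^{2e}$ has total mass $1$ on $X'$. Division by $\|\x\|^e$ maps $V$ isometrically onto a subspace $\tilde V$ of $L^2(X',\tilde w)$. It is spanned by the functions $\|\x\|^{-j}F(\hat\x)$ with $F\in\Hom_{e-j}$ and $0\leq j\leq e$, where $j$ is even if $t$ is odd.

Apply the Gram--Schmidt process in $L^2(X',\tilde w)$ to the functions $\|\x\|^{-j}$, separately for even and for odd $j$, and call the results $\pi_j$. Put $\pi_j=0$ if $j$ does not occur, or if $\|\x\|^{-j}$ depends linearly on its predecessors. Note that $\pi_0=1$. Since $\Hom_{l-2}(S^{n-1})\subset\Hom_l(S^{n-1})$, the space $\tilde V$ is the sum of the spaces $\pi_j\Hom_{e-j}(S^{n-1})$. By the design property, the inner product of two such functions is the product of a radial and a spherical inner product. So the sum is orthogonal, and the kernel of $\tilde V$ is
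\begin{equation}\label{K}
K(\x,\y)=\sum_{j=0}^e\pi_j(\x)\pi_j(\y)R_{e-j}(\hat\x\cdot\hat\y).
\end{equation}

Finally we choose $Y$. For a unit vector $\boldsymbol a$, the design property gives $\sum_{\x}\tilde w(\x)R_e(\hat\x\cdot\boldsymbol a)^2=R_e(1)$. Hence every line through the origin has $\tilde w$-mass at most $1/R_e(1)$. The function $\sum_{j\geq1}\pi_j^2$ has mean at most $e$, so it is at most $2e$ on a set of mass at least $1/2$. This set meets at least $R_e(1)/2$ lines, and we take the points of $Y$ from it on distinct lines. \qed

If $t$ is even, then $\tilde w(\x)K(\x,\x)=1$ on $X'$. By (\ref{K}), $\|\x\|^{2e}K(\x,\x)$ is given by a polynomial of degree $2e$ in $\|\x\|$. So a constant weight forces $p\leq2e+1$, and Corollary \ref{const} follows from Theorem \ref{main}.

For $\bu=(u_0,u_1,\ldots,u_e)$ put
$$P(\xi;\bu)=H_e(\xi;u_0)+\sum_{j=1}^eu_jH_{e-j}(\xi;u_0).$$
The zeros of $P(\xi;\bo)=He_e(\xi)$ are real and simple. Hence the zeros $\xi_1(\bu),\ldots,\xi_e(\bu)$ of $P$ are holomorphic at $\bu=\bo$, with real algebraic Taylor coefficients. We number them so that $\xi_1(\bo),\ldots,\xi_k(\bo)$ are the positive zeros of $He_e$.

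For $\x,\y\in Y$, not necessarily distinct, define $\bu(\x,\y)$ by
\begin{equation}\label{u}
u_0=\frac1n,\qquad u_j=\frac{e!}{(e-j)!}\,n^{-j/2}\,\pi_j(\x)\pi_j(\y)=O(n^{-j/2})\quad(1\leq j\leq e).
\end{equation}
By (\ref{RH}) and Proposition \ref{kernel},
\begin{equation}\label{zero}
P\big(\sqrt n\,\hat\x\cdot\hat\y\,;\,\bu(\x,\y)\big)=0\qquad\mbox{for distinct }\x,\y\in Y.
\end{equation}
This is all that we shall use about the design.

\section{Basic facts from number theory}

\begin{pro}\label{box}
Let $Z$ be a finite set with $|Z|\leq n^{O(1)}$, and let $\mathcal F$ be a family of real functions on $Z$, bounded by $O(1)$. Suppose that $|Z|/(|\mathcal F|\log n)\to\infty$ as $n\to\infty$. Then, for each fixed $R$ and all large $n$, there is a nonzero $\theta\in\{0,\pm1\}^Z$ such that $|\sum_{\y\in Z}\theta(\y)\varphi(\y)|\leq n^{-R}$ for all $\varphi\in\mathcal F$.
\end{pro}

\pf Each of the $2^{|Z|}$ subsets $Z'\subset Z$ gives a point $(\sum_{\y\in Z'}\varphi(\y))_{\varphi\in\mathcal F}$. These points are covered by $n^{O(|\mathcal F|)}$ cubes of side $n^{-R}$, so two of them lie in the same cube. Let $\theta$ be the difference of the two indicator functions. \qed

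\begin{theo}[Schmidt \cite{Sch}]\label{schmidt}
Let $\ell_1,\ldots,\ell_N$ be linearly independent linear forms in $N$ variables with algebraic coefficients. The nonzero $\z\in\Z^N$ satisfying $\prod_i|\ell_i(\z)|\leq\|\z\|^{-1}$ lie in finitely many proper subspaces of $\Q^N$.
\end{theo}

\begin{pro}\label{dio}
Let $q$ and $\tau$ be positive integers, let $h=\tau q^2$, and let
$$N\geq6\tau q^2(24\tau+8)^q.$$
Let $\Phi_1,\ldots,\Phi_N$ be functions of $\bv=(v_0,\ldots,v_q)$ which are holomorphic at $\bo$ and have real algebraic Taylor coefficients. Assume that $\Phi_1(\bo),\ldots,\Phi_N(\bo)$ are linearly independent over $\Q$. Then there is no sequence of real $(\delta,\bv,\Lambda)$ with $0<\delta\to0$ such that
$$v_0=O(\delta),\qquad v_j=O(\delta^j)\quad(1\leq j\leq q),\qquad\delta^h\leq|\Lambda|\leq\delta^{-h},$$
and $\langle\Lambda\Phi_\mu(\bv)\rangle=O(\delta^{4h})$ for all $\mu$.
\end{pro}

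\pf Give the monomial $v_0^{\beta_0}\cdots v_q^{\beta_q}$ the weight $\beta_0+\sum_{j\geq1}j\beta_j$. We count the monomials of weight less than $3h$. There are at most $3h$ choices for $\beta_0$. The unit cubes attached to the possible $(\beta_1,\ldots,\beta_q)$ lie in the simplex $x_j\geq0$, $\sum jx_j\leq3h+q^2$. As $(q!)^2\geq(q^2/8)^q$, the number of monomials is at most
$$3h\,\frac{(3h+q^2)^q}{(q!)^2}\leq3\tau q^2(24\tau+8)^q\leq\frac N2.$$
Write $\Phi=(\Phi_1,\ldots,\Phi_N)$. It follows that there are at least $N/2$ independent linear forms $\ell$, with real algebraic coefficients, for which $\ell(\Phi)$ contains no monomial of weight less than $3h$. Complete them to a basis $\ell_1,\ldots,\ell_N$ with coordinate forms.

Suppose that a sequence as in the statement exists, and let $\z\in\Z^N$ be nearest to $\Lambda\Phi(\bv)$. Then
\begin{equation}\label{limit}
\z/\Lambda=\Phi(\bv)+O(\delta^{3h})\longrightarrow\Phi(\bo).
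\end{equation}
In particular $\z\neq\bo$ and $\|\z\|=O(\delta^{-h})$. The forms constructed first are $O(|\Lambda|\delta^{3h})$ at $\z$, and the others are $O(|\Lambda|)$. Hence
$$\prod_i|\ell_i(\z)|=O(|\Lambda|^N\delta^{3hN/2})=O(\delta^{hN/2}),$$
which is eventually less than $\|\z\|^{-1}$. By Theorem \ref{schmidt}, one nontrivial rational linear relation is satisfied by $\z$ along a subsequence. By (\ref{limit}) it is also satisfied by $\Phi(\bo)$, a contradiction. \qed

Write $He_e(\xi)=\xi^\varepsilon f(\xi^2)$. The polynomial $f$ is monic of degree $k$, and its zeros are $\eta_i=\xi_i(\bo)^2$ for $1\leq i\leq k$.

\begin{theo}[Schur \cite{Schur}]\label{schur}
For $k>12$, the Galois group of $f$ over $\Q$ is the symmetric group on $\eta_1,\ldots,\eta_k$.
\end{theo}

\begin{pro}\label{curve}
Fix $d\geq1$. If $e$ is sufficiently large, then no nonzero real polynomial $G(y,v)$, of degree at most $d$ in each variable, vanishes at all the points $(\eta_i,f'(\eta_i))$.
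\end{pro}

\pf In this proof the implied constants depend only on $d$. The function $U(\xi)=\exp(-\xi^2/4)He_e(\xi)$ satisfies $U''+QU=0$, where $Q=e+\frac12-\frac14\xi^2$. On $J=[\frac12\sqrt e,\sqrt e]$ we have $\frac34e\leq Q\leq e$ and $Q'<0$. By Sturm's comparison theorem, $U$ has at least $e/8-1$ zeros in $J$, and they are at least $\pi/\sqrt e$ apart. We consider only the $\eta_i$ which are squares of these zeros. They lie in $[0,e]$ and are more than $2$ apart.

On $J$ the function $U'^2+QU^2$ decreases and the function $U'^2/Q+U^2$ increases. So the values of $|U'|$ at the zeros in $J$ differ by a factor of at most $\sqrt{4/3}$. At a zero $\xi$ we have $U'(\xi)=2\xi^{1+\varepsilon}\exp(-\xi^2/4)f'(\xi^2)$. Hence
\begin{equation}\label{growth}
\log|f'(\eta_i)|=\eta_i/4+\gamma+O(1),
\end{equation}
with $\gamma$ independent of $i$.

Write $G=\sum_jc_j(y)v^j$, omitting the terms with $c_j=0$. Discard every $\eta_i$ within distance $1$ of a complex zero of some $c_j$. This removes at most $d(d+1)$ of them. The distances from two remaining $\eta_i$ to such a zero have ratio at most $1+e$. So $\log|c_j(\eta_i)|=\gamma_j+O(\log e)$, with $\gamma_j$ independent of $i$.

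If $G(\eta_i,f'(\eta_i))=0$, then the largest term of the sum is at most $d$ times some other term in absolute value. By (\ref{growth}) there are $j\neq j'$ with
$$\gamma_j-\gamma_{j'}+(j-j')(\eta_i/4+\gamma)=O(\log e).$$
Each pair $(j,j')$ confines $\eta_i$ to an interval of length $O(\log e)$. Thus $G$ vanishes at only $O(\log e)$ of the at least $e/8-1$ points considered. \qed

\section{Proof of Theorem \ref{main} (1)}

Let $t$ be odd and sufficiently large, and suppose that tight $t$-designs exist for infinitely many $n$. By Proposition \ref{kernel} (1) we may set $u_j=0$ for odd $j$, so that $\bu=(u_0,u_2,\ldots,u_{2k})$. The zeros of $P$ are then $\pm\xi_1(\bu),\ldots,\pm\xi_k(\bu)$, together with $0$ if $\varepsilon=1$. For $1\leq i\leq k$ put
$$\kappa_i(\bu)=\prod_{\substack{1\leq l\leq k\\ l\neq i}}\frac{1-u_0\,\xi_l(\bu)^2}{\xi_i(\bu)^2-\xi_l(\bu)^2}.$$
This function is holomorphic at $\bo$, and $\kappa_i(\bo)=1/f'(\eta_i)$.

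The following is our substitute for the theorem of Larman, Rogers and Seidel.

\begin{pro}\label{lrs}
Fix a positive integer $R$. If $n$ is large and a tight $t$-design exists in $\R^n$, then there is a real $\bu$ with $u_0=1/n$ and $u_{2a}=O(n^{-a})$ for $1\leq a\leq k$, such that
$$\big\langle n^{k-1+j/2}\,\kappa_i(\bu)\,\xi_i(\bu)^{-j}\big\rangle=O(n^{2e-R})$$
for all $1\leq i\leq k$ and both $j\in\{1,2\varepsilon\}$.
\end{pro}

\pf For such $i$ and $j$ consider
$$L_{i,j}(\xi;\bu)=\Big(\frac{\xi}{\xi_i(\bu)}\Big)^j\prod_{\substack{1\leq l\leq k\\ l\neq i}}\frac{\xi^2-\xi_l(\bu)^2}{\xi_i(\bu)^2-\xi_l(\bu)^2}.$$
It is a polynomial in $\xi$ of degree $2k-2+j\leq e-1$, whose coefficients are holomorphic at $\bu=\bo$. At each zero of $P(\,\cdot\,;\bu)$ its value is $0$, $1$ or $-1$. Let $Y$ be as in Proposition \ref{kernel}, and define a matrix indexed by $Y$ by
$$M_{i,j}(\x,\y)=L_{i,j}\big(\sqrt n\,\hat\x\cdot\hat\y\,;\,\bu(\x,\y)\big).$$
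By (\ref{zero}), its off-diagonal entries are integers. Its diagonal entry at $\x$ is $n^{k-1+j/2}\kappa_i(\bu)\xi_i(\bu)^{-j}$, where $\bu=\bu(\x,\x)$.

Let $\mathcal F$ be the family of functions on $Y$ which are products of a monomial of degree less than $R$ in the $\pi_l(\y)$ and a monomial of degree at most $e-1$ in the coordinates of $\hat\y$. They are bounded, and $|\mathcal F|=O(n^{e-1})$, while $|Y|$ has order $n^e$. Let $\theta$ be given by Proposition \ref{box}.

Replace the coefficients of $L_{i,j}$ by their Taylor polynomials of degree less than $R$. Since $\bu(\x,\y)=O(1/n)$ and $|\sqrt n\,\hat\x\cdot\hat\y|\leq\sqrt n$, we obtain from (\ref{u})
$$M_{i,j}(\x,\y)=\sum_{\varphi\in\mathcal F}c_\varphi(\x)\varphi(\y)+O(n^{e/2-R}),\qquad\sum_{\varphi}|c_\varphi(\x)|=O(n^{e-1}).$$
Here we used that the absolute values of the coordinates of $\hat\x$ add up to at most $\sqrt n$. Therefore
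$$\sum_{\y\in Y}M_{i,j}(\x,\y)\theta(\y)=O(n^{2e-R})\qquad\mbox{for every }\x\in Y.$$
Choose $\x$ with $\theta(\x)\neq0$. The left side is $\pm M_{i,j}(\x,\x)$ plus an integer. So $\bu=\bu(\x,\x)$ has the required property for all $i$ and $j$ at once. \qed

Put
$$\phi_i=\kappa_i\,\xi_i^{-2\varepsilon},\qquad\psi_i=\kappa_i^2\,\xi_i^{-2},\qquad m=100,\qquad r=k-m^2.$$
Let $\Phi_1,\ldots,\Phi_N$ be the $N=m^{2r}$ products
$$\prod_{i=1}^r\phi_i^{a_i}\psi_i^{b_i},\qquad0\leq a_i,b_i<m.$$

\begin{pro}\label{indep}
If $k$ is sufficiently large, then $\Phi_1(\bo),\ldots,\Phi_N(\bo)$ are linearly independent over $\Q$.
\end{pro}

\pf We have $\phi_i(\bo)^a\psi_i(\bo)^b=g_{a,b}(\eta_i)$, where
$$g_{a,b}(y)=f'(y)^{-a-2b}\,y^{-\varepsilon a-b}.$$
The exponent pairs $(a+2b,\varepsilon a+b)$ are distinct, and their entries are less than $3m$. By Proposition \ref{curve} with $d=3m$, the $m^2\times k$ matrix $(g_{a,b}(\eta_l))$ has rank $m^2$. Thus some $m^2$ of its columns are independent. By Theorem \ref{schur}, any $m^2$ of its columns are independent.

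Let $i\leq r$. A linear relation among the $g_{a,b}(\eta_i)$ over $\Q(\eta_1,\ldots,\eta_{i-1})$ remains true when $\eta_i$ is replaced by any of its conjugates $\eta_i,\ldots,\eta_k$ over that field. There are more than $m^2$ of these, so the relation is trivial. The proposition follows by induction on $i$. \qed

Now we finish the proof. Take $\bu$ from Proposition \ref{lrs}. The case $j=2\varepsilon$ concerns $n^{k-1+\varepsilon}\phi_i(\bu)$, and the square of the case $j=1$ concerns $n^{2k-1}\psi_i(\bu)$. So both $n^{2k}\phi_i(\bu)$ and $n^{2k}\psi_i(\bu)$ are $O(n^{2k})$ in size, and lie within $O(n^{2e+2k-R})$ of integers.

Each $\Phi_\mu$ is a product of at most $2mk$ of the $\phi_i$ and $\psi_i$. Put $h=4mk^2$ and $\Lambda=n^h$. If $R$ is chosen large enough in terms of $t$, then
$$\langle\Lambda\Phi_\mu(\bu)\rangle=O(n^{-4h})\qquad\mbox{for all }\mu.$$
We apply Proposition \ref{dio} with $q=k$, $\tau=4m=400$, $\delta=1/n$ and $\bv=(u_0,u_2,\ldots,u_{2k})$. Its numerical condition is
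$$10000^{\,k-10000}\geq2400\,k^2\cdot9608^{\,k},$$
which holds for all large $k$. Together with Proposition \ref{indep}, this gives a contradiction. \qed

\section{Proof of Theorem \ref{main} (2)}

For even $t$ the zeros of $P$ are not symmetric, and interpolation gives only one integer for each zero. We use Vandermonde determinants instead. Put $s=2000$. Let $t$ be even and sufficiently large, and suppose that tight $t$-designs with $p\leq\sqrt n$ exist for infinitely many $n$.

Some sphere contains at least $|Y|/\sqrt n$ points of $Y$. Let $Z\subset S^{n-1}$ be the set of their directions, so that $n^{e-1/2}=O(|Z|)$. The vector $\bu=\bu(\x,\y)$ is the same for all pairs of points on this sphere. By (\ref{zero}), all inner products in $Z$ belong to the list
$$\alpha_0=1,\qquad\alpha_i=\xi_i(\bu)/\sqrt n\quad(1\leq i\leq e).$$
For $I\subset\{1,\ldots,k\}$ with $|I|=s$, put
$$\Delta_I(\bu)=\prod_{i,l\in I,\ i<l}\big(\xi_l(\bu)-\xi_i(\bu)\big).$$

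\begin{pro}\label{vand}
Fix $R>s(e+1)$. For large $n$ there is a real $\lambda$, with $|\lambda|=O(n^{se})$ and $|\lambda|^{-1}=O(n^{s^2})$, such that $\langle\lambda\Delta_I(\bu)\rangle=O(n^{s(e+1)-R})$ for all $I$.
\end{pro}

\pf Let $A_i$ be the $0$-$1$ matrix of the pairs in $Z$ with inner product $\alpha_i$. For $\chi\in\R^{e+1}$ put $A(\chi)=\sum_{i=0}^e\chi_iA_i$. Coordinatewise products of vectors correspond to entrywise products of matrices. Let $V_d\subset\R^{e+1}$ consist of the vectors $(g(\alpha_i))_i$ with $\deg g\leq d$. For $\chi\in V_d$ the rank of $A(\chi)$ is $O(n^d)$.

Call $\boldsymbol c\in\Z^{e+1}$ a {\it relation} if all $|c_i|\leq n^s$ and $|\sum_ic_i\alpha_i^j|\leq n^{-R}$ for $0\leq j<s$. We claim that there are $e+1-s$ linearly independent relations.

Suppose not. Then the vectors orthogonal to all relations form a space of dimension at least $s+1$, so one of them, $\chi$, lies outside $V_{s-1}$. Take any $Z'\subset Z$ of size $\lceil n^{s-3/4}\rceil$. By Proposition \ref{box}, there is a nonzero $\theta\in\{0,\pm1\}^{Z'}$ whose sum against each monomial of degree less than $s$ is at most $n^{-R-s}$ in absolute value. For $\x\in Z$ put $c_i=(A_i\theta)(\x)$. Then $\sum_ic_i\alpha_i^j=\sum_{\y}\theta(\y)(\x\cdot\y)^j$, so $\boldsymbol c$ is a relation. Hence $A(\chi)\theta=0$. As $Z'$ was arbitrary, $A(\chi)$ has rank $O(n^{s-3/4})$.

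Consider the spaces $W_j=V_{s-1+j}+\chi V_j$. We have $\dim W_0=s+1$ and $W_{j+1}=W_j+\alpha W_j$, where $\alpha=(\alpha_i)_i$. The $\alpha_i$ are distinct, so a subspace which contains $V_0$ and is stable under multiplication by $\alpha$ is all of $\R^{e+1}$. Thus the dimensions increase strictly until they reach $e+1$, and $V_{e-1}+\chi V_{e-s}=\R^{e+1}$. In particular the identity matrix $A_0$ has rank
$$O(n^{e-1})+O(n^{s-3/4}\cdot n^{e-s})=O(n^{e-3/4}).$$
This contradicts the size of $Z$, and proves the claim.

Let $C$ be a matrix whose rows are $e+1-s$ independent relations. Its maximal minors are integers of size $O(n^{se})$, not all zero. Let $E$ be the $(e+1)\times s$ matrix $(\alpha_i^j)_{0\leq j<s}$. The gaps between the $\alpha_i$ are at least a constant times $n^{-1/2}$, so $E$ has a left inverse $E^+$ with entries $O(n^s)$. Put $C'=C-CEE^+$. Then $C'E=0$ and $C'=C+O(n^{s-R})$. The maximal minors of $C'$ differ from those of $C$ by $O(n^{s(e+1)-R})$.

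So $C'$ has full rank, and its row space is the orthogonal complement of the column space of $E$. Hence there is a real $\lambda_0$ such that each maximal minor of $C'$ is $\pm\lambda_0$ times the complementary minor of $E$. The minors of $E$ are bounded, so $|\lambda_0|^{-1}=O(1)$. The minor of $E$ on the rows $I$ is $n^{-s(s-1)/4}\Delta_I(\bu)$, and $\Delta_I(\bu)\to\Delta_I(\bo)\neq0$. Thus $\lambda=\lambda_0n^{-s(s-1)/4}$ has the required properties. \qed

Let $r=bs$ be the largest multiple of $s$ with $r\leq k-s$. For each standard Young tableau with $s$ rows and $b$ columns, filled with $1,\ldots,r$, form the product of $\Delta_I$ over its columns $I$. Let $\Phi_1,\ldots,\Phi_N$ be these products, which are the Specht polynomials in $\xi_1,\ldots,\xi_r$. The hook length formula gives
\begin{equation}\label{hook}
N=r!\prod_{i=0}^{s-1}\frac{i!}{(b+i)!}\geq\frac{r!}{(b!)^s}\,(r+1)^{-s^2}\geq s^r(r+1)^{-s^2-s}.
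\end{equation}

\begin{pro}\label{indep2}
The numbers $\Phi_1(\bo),\ldots,\Phi_N(\bo)$ are linearly independent over $\Q$.
\end{pro}

\pf Regard the $\Phi_\mu$ as polynomials in variables $\xi_1,\ldots,\xi_r$, with the lexicographic order $\xi_r>\cdots>\xi_1$. In the leading monomial of $\Phi_\mu$, the exponent of $\xi_i$ is one less than the number of the row containing $i$. These exponents determine the tableau, so the polynomials are linearly independent. They have degree less than $s$ in each variable.

It therefore suffices to show that, for $i\leq r$, the number $\xi_i(\bo)$ has degree at least $s$ over $F=\Q(\xi_1(\bo),\ldots,\xi_{i-1}(\bo))$. The field $F$ is an abelian extension of $\Q(\eta_1,\ldots,\eta_{i-1})$. By Theorem \ref{schur}, the Galois group of $f$ over $F$ thus contains the alternating group on $\eta_i,\ldots,\eta_k$. Hence $\eta_i=\xi_i(\bo)^2$ has degree $k-i+1>s$ over $F$. \qed

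Now put $\Lambda=\lambda^b$, $\delta=n^{-1/2}$ and $h=e^2$. Since $rs\leq re<e^2/2$, we have $\delta^h\leq|\Lambda|\leq\delta^{-h}$ for large $n$. Each $\Lambda\Phi_\mu(\bu)$ is a product of $b$ numbers $\lambda\Delta_I(\bu)$. So, if $R$ is chosen large enough in terms of $t$, Proposition \ref{vand} gives
$$\langle\Lambda\Phi_\mu(\bu)\rangle=O(\delta^{4h})\qquad\mbox{for all }\mu.$$
By (\ref{u}) we can apply Proposition \ref{dio} with $q=e$, $\tau=1$ and $\bv=\bu$. Its numerical condition is $N\geq6e^2\cdot32^e$. We have $32^e\leq32\cdot1024^k$, $s=2000$ and $r\geq k-2s$. Hence (\ref{hook}) shows that the condition holds for all large $k$. Together with Proposition \ref{indep2}, this gives a contradiction, and Theorem \ref{main} is proved. \qed

\end{document}
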